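# A short proof of Honda's theorem on the minitwistor lines of toric ALE instantons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Honda described the real minitwistor lines of the Einstein–Weyl quotient of a toric ALE gravitational instanton of type $A_{2n-1}$ as a family of hyperplane sections. We give a short proof by writing down the hyperplanes. One formula covers the interior, the rotation axis and the conformal infinity, and no blow-up is needed. It also shows that the minitwistor lines off the axis have no cusps, a point left open in Honda's paper.

## 1. Introduction

Let $M$ be a toric ALE gravitational instanton of type $A_{2n-1}$. Hitchin constructed its twistor space and twistor lines in [1]. By Jones and Tod [7], the quotient of $M$ by the scalar circle action is Einstein–Weyl.

In [3], Hitchin showed that general twistor lines project to rational curves in a specific linear system on a rational surface. This surface is a minitwistor space in the sense of Honda and Nakata [6]. He also showed that the curves are constrained by requiring a discriminant to have $n-1$ double zeros. The twistor lines through the central sphere were studied in [2].

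Honda [4, Theorem 6.10] determined the whole real family, including its degenerate members. His proof has four stages:

1. It constructs the quotient map from a linear system on a compactified twistor space.
2. It removes the base locus by iterated blow-ups, and uses further birational modifications to find the images of special twistor lines.
3. It extends these boundary data by a lifting argument in a hyperelliptic Jacobian.
4. It compares the resulting family with the images of all twistor lines.

The sequel [5] uses the same description. I know of no other proof.

**What is new.** We give the closed formula (5) for Honda's hyperplanes. It comes from the symmetry $u\mapsto 1/u$ of a suitably rotated twistor line, and it is normalized so that it does not degenerate at the boundary. The images of the special twistor lines then follow from Hurwitz's theorem, which replaces all the birational geometry. Injectivity is read off from the formula. We also prove that the no-cusp hypothesis of [4, Proposition 6.4], left open there for $n>2$, always holds.

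From twistor theory we use only Hitchin's formula for the twistor lines and the Jones–Tod reduction, both stated below. No result of [4] or [5] is used. Divisor classes enter only to check that our family is the one Honda defines.

## 2. Setting and statement

Fix $n\ge1$ and real numbers $a_1<\dots<a_{2n}$. Put
$$F(Z)=\prod_{j\le n}(Z-a_j),\qquad G(Z)=\prod_{j>n}(Z-a_j),\qquad f=FG.$$

### 2.1. Twistor lines

The twistor space $\mathcal Z$ of $M$ is a small resolution of the hypersurface
$$xy=\prod_{j=1}^{2n}(z-a_ju)$$
in the bundle $\mathcal O(2n)\oplus\mathcal O(2n)\oplus\mathcal O(2)$ over the $u$-sphere. Only the two points $x=y=z=0$, $u\in\{0,\infty\}$ are modified. The real structure and the action of $(s,t)\in S^1\times S^1$ are
$$\sigma(x,y,z,u)=\Big(\frac{\bar y}{\bar u^{2n}},\frac{\bar x}{\bar u^{2n}},-\frac{\bar z}{\bar u^2},-\frac1{\bar u}\Big),\qquad (s,t)(x,y,z,u)=(s^ntx,\ s^nt^{-1}y,\ sz,\ su).$$
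The $s$-action is the *scalar* action. The twistor lines $L_p$, $p\in M$, are the fibres of a smooth fibration $\mathcal Z\cong M\times\mathbb P^1\to M$.

For $\zeta=\lambda+i\rho$ with $\rho\ge0$, write $\sqrt{\zeta-a_j}=\alpha_j+i\beta_j$ with $\alpha_j,\beta_j\ge0$. These numbers depend continuously on $\zeta$ and satisfy
$$\alpha_j^2-\beta_j^2=\lambda-a_j,\qquad 2\alpha_j\beta_j=\rho,\qquad \alpha_j^2+\beta_j^2=|\zeta-a_j|. \tag{1}$$
Let $L_\zeta$ be the lift to $\mathcal Z$ of the curve
$$x=\prod_{j=1}^{2n}(\alpha_ju+i\beta_j),\qquad y=\prod_{j=1}^{2n}(\alpha_j+i\beta_ju),\qquad z=\lambda u+\frac{i\rho}2(1+u^2). \tag{2}$$

**Hitchin's formula** ([1]; see also [3, §2]). *The twistor lines are exactly the curves $(s,t)L_\zeta$.*

Here is the translation from Hitchin's notation. On a twistor line, $z$ is a $\sigma$-real quadratic. If $z(0)\ne0$, a scalar rotation puts it in the form (2) with $\rho>0$. The two roots of $z-a_ju$, distinguished by the sign of the square root of the discriminant, are then $-i\beta_j/\alpha_j$ and $i\alpha_j/\beta_j$. Hitchin gives all the roots of one kind to $x$ and the others to $y$. (Which kind goes to $x$ is immaterial, by the symmetry $x\leftrightarrow y$.) Reality fixes the constant factors up to $t$. The lines with $z(0)=0$ are the limits of these, since a twistor line depends continuously on its point over $u=1$.

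We call a twistor line *general* if $\rho>0$. The general lines fill a dense open subset of $\mathcal Z$.

### 2.2. The quotient space

Let $\widehat W$ be the quotient of the one-point compactification $M\cup\{\infty\}$ by the scalar action. Put
$$\Delta=\{\operatorname{Im}\zeta\ge0\}\cup\{\infty\},\qquad I=(a_n,a_{n+1}).$$
We call the closed arc $\partial\Delta\setminus I$ the *axis*.

The number $\zeta=z'(0)+2i|z(0)|$ is a continuous torus-invariant function on $M$. Set $a_0=-\infty$ and $a_{2n+1}=+\infty$. By (2), the torus acts as follows.

- If $\rho>0$, the stabilizer of $L_\zeta$ is trivial.
- If $\zeta\in(a_k,a_{k+1})$, then $x$ and $y$ are nonzero multiples of $u^k$ and $u^{2n-k}$. The element $(s,t)$ multiplies them by $(s^{n-k}t)^{\pm1}$ and fixes $z$.
- If $\zeta=a_k$, then $x=y=0$ and the torus preserves $L_\zeta$.

Send $(\zeta,t)$ to the scalar orbit of $(1,t)L_\zeta$, and send $(\infty,t)$ to $\infty$. By the list above, this induces a continuous bijection
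$$(\Delta\times S^1)/\!\sim\ \longrightarrow\ \widehat W, \tag{3}$$
where $\sim$ collapses the circle over each point of the axis. The source is a closed $3$-ball and the target is Hausdorff, so (3) is a homeomorphism. We use $(\zeta,t)$ as coordinates on $\widehat W$.

The boundary $\partial\widehat W=\{\zeta\in\bar I\}$ is the *central sphere*, the sphere in $M$ fixed pointwise by the scalars. As in [3, 4], the interior $W$ is the Einstein–Weyl space, with singularities allowed along the axis, and $\partial\widehat W$ is called its *conformal infinity*.

### 2.3. Minitwistor lines

The scalar-invariant functions $X=x/u^n$, $Y=y/u^n$, $Z=z/u$ satisfy $XY=f(Z)$. The minitwistor space is
$$\mathcal T=\overline{\{(1:Z:\dots:Z^n:X:Y)\mid XY=f(Z)\}}\subset\mathbb P^{n+2},$$
and the meromorphic quotient map is
$$\Psi=(u^n:u^{n-1}z:\dots:z^n:x:y):\ \mathcal Z\dashrightarrow\mathcal T.$$
The surface $\mathcal T$ is irreducible and lies in no hyperplane. It carries the real structure $\sigma(X,Y,Z)=((-1)^n\bar Y,(-1)^n\bar X,\bar Z)$ and the circle action $t(X,Y,Z)=(tX,t^{-1}Y,Z)$.

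The *minitwistor line* of a point $[p]\in\widehat W$, $p\in M$, is the meromorphic image $\Psi(L_p)$. By definition, this is the projection to $\mathcal T$ of the part of the closed graph of $\Psi$ lying over $L_p$. Equivalently, it is the set of limits $\lim\Psi(e_m)$, where $e_m$ tends to a point of $L_p$. The points $e_m$ may be taken in any fixed dense set on which $\Psi$ is holomorphic. As in [4], the point $\infty$ is assigned the limit of these curves; we will see that it exists.

### 2.4. Honda's family

We write hyperplanes as $aX+bY=P(Z)$ with $\deg P\le n$. Thus "$0=1$" denotes the hyperplane on which the first homogeneous coordinate vanishes. Call it $H_\infty$.

A hyperplane is *symmetric* if $a=b$. The symmetric hyperplanes are those pulled back from the space $\mathbb P^{n+1}$ with coordinates $(1:Z:\dots:Z^n:v)$, where $v=(X+Y)/2$. Each of them cuts out a divisor $H\cdot\Sigma$ of degree $2n$ on the hyperelliptic curve
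$$\Sigma:\ v^2=f(Z),$$
which we embed in $\mathcal T$ by $X=Y=v$. This divisor determines $H$.

Let $r_j\in\Sigma$ be the ramification point over $a_j$. Let $q=q(\zeta)\in\Sigma$ be the point with $Z=\zeta$ and $v=\prod_j(\alpha_j+i\beta_j)$, extended continuously to $\zeta=\infty$. Put $\bar q=\sigma(q)$. The map $q$ identifies $\Delta$ with Honda's *quarter* of $\Sigma$. The other three quarters are obtained by applying $\sigma$ and $t=-1$, and they lead to the same three-dimensional family.

In [4, §6.2], Honda constructs real symmetric hyperplanes $H_\zeta$, $\zeta\in\Delta$, by the following prescription.

**(a) Tangency.** $H_\zeta\cdot\Sigma=q+\bar q+2D_\zeta$, where $D_\zeta$ is effective of degree $n-1$.

**(b) Boundary values.** For $\zeta=\infty$ the hyperplane is $H_\infty$. For other $\lambda$ on the axis, $H_\lambda$ is
$$\prod_{j\le n}\big(Z-\min(\lambda,a_j)\big)=0\quad(\lambda\le a_n),\qquad \prod_{j>n}\big(Z-\max(\lambda,a_j)\big)=0\quad(\lambda\ge a_{n+1}).$$
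For $\lambda\in I$, the divisor $H_\lambda\cdot\Sigma$ is twice the member through $q$ of the pencil spanned by $r_1+\dots+r_n$ and $r_{n+1}+\dots+r_{2n}$.

**(c) Continuation.** The class $[D_\zeta]\in\operatorname{Pic}^{n-1}(\Sigma)$ depends continuously on $\zeta$.

We will prove that exactly one such family exists. Rotating it gives Honda's spaces
$$\widehat W'=\{tH_\zeta\mid \zeta\in\Delta,\ t\in S^1\},\qquad \partial\widehat W'=\{tH_\zeta\mid\zeta\in\bar I,\ t\in S^1\},\qquad W'=\widehat W'\setminus\partial\widehat W',$$
which we regard as subsets of the dual projective space.

### 2.5. The formula and the theorem

For finite $\zeta\in\Delta$ put
$$A(\xi)=\prod_{j\le n}(\xi+\alpha_j^2),\qquad B(\xi)=\prod_{j>n}(\xi-\beta_j^2),\qquad \kappa=i^n\prod_{j\le n}\alpha_j\prod_{j>n}\beta_j.$$
The substitution
$$\xi+\eta=Z-\lambda,\qquad \xi\eta=-\rho^2/4 \tag{4}$$
turns symmetric polynomials in $\xi,\eta$ into polynomials in $Z$. Define
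$$Q(Z)=A(\eta)B(\xi)+A(\xi)B(\eta),\qquad R(Z)=\frac{A(\eta)B(\xi)-A(\xi)B(\eta)}{\xi-\eta}.$$
The first expression has degree at most $n$ in $\xi$, so $\deg Q\le n$. The coefficients of $Q$ are real and depend continuously on $\zeta$. **From now on $H_\zeta$ denotes**
$$\boxed{\ H_\zeta:\quad \kappa\,(X+Y)=Q(Z)\ } \tag{5}$$
for finite $\zeta$, and $H_\infty$ is as above.

**Theorem.**

1. *The $H_\zeta$, $\zeta\in\Delta$, form a continuous family of real hyperplanes. It is the only family of symmetric hyperplanes satisfying (a)–(c).*
2. *If $p\in M$ has coordinates $(\zeta,t)$, then $\Psi(L_p)=\mathcal T\cap tH_\zeta$.*
3. *The map $(\zeta,t)\mapsto tH_\zeta$ is an $S^1$-equivariant homeomorphism $\widehat W\to\widehat W'$. It takes $W$ onto $W'$ and $\partial\widehat W$ onto $\partial\widehat W'\cong S^2$.*
4. *For $\rho>0$, the curves $\mathcal T\cap tH_\zeta$ are immersed rational curves with normal bundle $\mathcal O(2)$, and they induce the Jones–Tod Einstein–Weyl structure. Moreover, $D_\zeta$ contains neither $q$ nor $\bar q$.*

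*In particular, the hyperplane sections parametrized by $W'$ are precisely the minitwistor lines of the Einstein–Weyl space $W$. Those parametrized by $\partial\widehat W'$ are precisely the minitwistor lines of the points of its conformal infinity.*

The last paragraph is [4, Theorem 6.10].

## 3. Proof

### Step 1. General twistor lines

Let $\rho>0$. On $L_\zeta$ we have
$$Z=\lambda+\frac{i\rho}2\Big(u+\frac1u\Big),\qquad X(u)=u^{-n}\prod_{j=1}^{2n}(\alpha_ju+i\beta_j),\qquad Y(u)=X(1/u).$$
So (4) holds with $\xi=i\rho u/2$ and $\eta=i\rho/(2u)$. By (1),
$$\alpha_j(\alpha_ju+i\beta_j)=u(\eta+\alpha_j^2),\qquad i\beta_j(\alpha_ju+i\beta_j)=\xi-\beta_j^2.$$
Multiply together the first identity for $j\le n$ and the second for $j>n$. This gives $\kappa X=A(\eta)B(\xi)$. Replacing $u$ by $1/u$ gives $\kappa Y=A(\xi)B(\eta)$. Hence, on $L_\zeta$,
$$\kappa(X+Y)=Q(Z),\qquad \kappa(X-Y)=(\xi-\eta)R(Z). \tag{6}$$
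Here $\kappa\ne0$. Also $R\neq0$, since the zeros of $X$ and $Y$ lie in opposite half-planes. Squaring and subtracting gives
$$Q^2-4\kappa^2f=(Z-\zeta)(Z-\bar\zeta)R^2. \tag{7}$$
This solves Hitchin's discriminant condition [3, §5.1] explicitly.

The sections $u^n$ and $z^n$ of $\mathcal O(2n)$ have no common zero on $L_\zeta$, so $\Psi$ is holomorphic near $L_\zeta$. It is generically injective on $L_\zeta$, because $Z$ determines $\{u,1/u\}$ and $X(u)\not\equiv X(1/u)$. Thus $\Psi(L_\zeta)$ is a curve of degree $2n$. By (6) it lies in $\mathcal T\cap H_\zeta$.

On the other hand, $\deg\mathcal T\le2n$. Indeed, $\mathcal T$ lies in a quadric section of the three-dimensional cone over the rational normal curve of degree $n$. Therefore
$$\Psi(L_\zeta)=\mathcal T\cap H_\zeta.$$
By equivariance, part 2 holds for all general lines.

### Step 2. Boundary values and continuity

Let $\zeta=\lambda$ be real. Then $\{\xi,\eta\}=\{Z-\lambda,0\}$, $\alpha_j^2=\max(\lambda-a_j,0)$ and $\beta_j^2=\max(a_j-\lambda,0)$. Hence
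$$Q=B(0)\prod_{j\le n}\big(Z-\min(\lambda,a_j)\big)+A(0)\prod_{j>n}\big(Z-\max(\lambda,a_j)\big),\qquad \kappa^2=A(0)B(0).$$
Now $A(0)\ne0$ exactly when $\lambda>a_n$, and $B(0)\ne0$ exactly when $\lambda<a_{n+1}$. On the axis, therefore, $\kappa=0$ and exactly one term of $Q$ survives. This gives the hyperplanes listed in (b). For $\lambda\in I$ we obtain
$$H_\lambda:\quad X+Y=cF+c^{-1}G,\qquad c=\frac{B(0)}\kappa,\qquad |c|^2=\frac{\prod_{j>n}(a_j-\lambda)}{\prod_{j\le n}(\lambda-a_j)}. \tag{8}$$

In particular, $\kappa$ and $Q$ never vanish together. So (5) is a hyperplane depending continuously on finite $\zeta$. It is real because $Q$ is real and $\bar\kappa=(-1)^n\kappa$.

Next let $N=|\zeta|\to\infty$. By (1),
$$\alpha_j^2=\tfrac12(N+\lambda)+O(1),\qquad \beta_j^2=\tfrac12(N-\lambda)+O(1),$$
so $\kappa=O(N^n)$. The polynomial $Q$ is homogeneous of degree $2n$ in the quantities $Z,\lambda,\rho,\alpha_j^2,\beta_j^2$. Its coefficient of $Z^m$ is therefore $O(N^{2n-m})$.

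At $Z=0$ we may take $\xi=(N-\lambda)/2$ and $\eta=-(N+\lambda)/2$. Then $A(\eta)B(\xi)=O(1)$, while $A(\xi)B(\eta)\sim(-1)^nN^{2n}$. So $Q(0)$ dominates every other coefficient of (5), and $H_\zeta\to H_\infty$.

Thus $H_\zeta$ is continuous on $\Delta$. On the axis it is invariant under $t$. By (3), the map $(\zeta,t)\mapsto tH_\zeta$ is well defined and continuous on $\widehat W$. We write $H(p)$ for its value at $[p]$.

### Step 3. All twistor lines

Let $p\in M$ be arbitrary. We show that $\Psi(L_p)=\mathcal T\cap H(p)$.

A point $w\in\Psi(L_p)$ is a limit of points $\Psi(e_m)$, where $e_m$ lies on a general line $L_{p_m}$ and $p_m\to p$. By Step 1, $\Psi(e_m)\in H(p_m)$. By Step 2, $w\in H(p)$.

Conversely, let $w\in\mathcal T\cap H(p)$, and choose general lines $L_{p_m}$ with $p_m\to p$. Since $\mathcal T$ is irreducible and not contained in $H(p)$, some irreducible curve in $\mathcal T$ passes through $w$ and is not contained in $H(p)$. Parametrize a branch of it at $w$ by a disc.

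Apply Hurwitz's theorem on this disc to the equations of the hyperplanes $H(p_m)\to H(p)$. For large $m$ it gives points $w_m\in\mathcal T\cap H(p_m)$ with $w_m\to w$. By Step 1, $w_m=\Psi(e_m)$ for some $e_m\in L_{p_m}$. The map $\mathcal Z\to M$ is proper, so a subsequence of $(e_m)$ converges to a point of $L_p$. Hence $w\in\Psi(L_p)$. This proves part 2.

### Step 4. Injectivity

Suppose $tH_\zeta=t'H_{\zeta'}$. The variables $X,Y$ are absent from the equation of $tH_\zeta$ exactly when $\zeta$ is on the axis. So either both of $\zeta,\zeta'$ are on the axis or neither is.

On the axis, the polynomial in (b) determines $\lambda$:

- if $\lambda\le a_n$, its roots are all at most $a_n$, and the largest is $\lambda$;
- if $\lambda\ge a_{n+1}$, its roots are all at least $a_{n+1}$, and the smallest is $\lambda$;
- if $\lambda=\infty$, it is constant.

So in this case the two points of $\widehat W$ coincide.

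Off the axis, put $P_\zeta=Q/(2\kappa)$. Then $tH_\zeta$ has the equation $t^{-1}X+tY=2P_\zeta(Z)$. Comparing coefficients gives $t'=\varepsilon t$ and $P_{\zeta'}=\varepsilon P_\zeta$, with $\varepsilon=\pm1$.

If $\rho>0$, then by (7) $\zeta$ is the only root of odd multiplicity of $P_\zeta^2-f$ in the upper half-plane. If $\zeta\in I$, then by (8) $P_\zeta^2-f=\frac14(cF-c^{-1}G)^2$ is a square. So either $\zeta=\zeta'$ or both lie in $I$.

In the latter case $|c|=|c'|$, since $F$ and $G$ are linearly independent. By (8), $|c|$ is strictly decreasing on $I$, so again $\zeta=\zeta'$.

Finally, $P_\zeta\neq0$, because $f$ has simple real roots and $P_\zeta^2-f$ has none. Hence $\varepsilon=1$ and $t=t'$.

The map $\widehat W\to\widehat W'$ is thus a continuous bijection from a compact space to a Hausdorff space. It is equivariant and matches the boundaries by definition. This proves part 3.

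### Step 5. The family is Honda's

*Conditions (a) and (c).* Let $\rho>0$. In the $(Z,v)$-plane, $H_\zeta$ is the graph $v=P_\zeta(Z)$. Its intersection multiplicities with $\Sigma$ are the multiplicities of the roots of $P_\zeta^2-f$. By (7), these are odd exactly at $\zeta$ and $\bar\zeta$. Putting $u=1$ and $u=-1$ in Step 1 shows that the corresponding points are $q$ and $\bar q$. At most one of the two points of $\Sigma$ over $Z=\infty$ lies on $H_\zeta$, and its multiplicity is even because the total degree is $2n$. This proves (a) for $\rho>0$.

The map $(q,D)\mapsto(q,\,q+\bar q+2D)$ is continuous and injective on the compact space $\Sigma\times\operatorname{Sym}^{n-1}\Sigma$, so it is a closed embedding. Since $H_\zeta$ is continuous, (a) holds on all of $\Delta$ and $D_\zeta$ is continuous. This gives (c).

*Condition (b).* The axis was treated in Step 2. Let $\lambda\in I$. The function $\psi=F/v=v/G$ on $\Sigma$ has zero divisor $r_1+\dots+r_n$ and polar divisor $r_{n+1}+\dots+r_{2n}$. So its fibres form the pencil in (b). On $\Sigma$ we have
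$$2v-cF-c^{-1}G=-c^{-1}G\,(c\psi-1)^2.$$
The hyperplane $G=0$ cuts out twice the polar divisor of $\psi$. By (8), $H_\lambda\cdot\Sigma$ is therefore twice the fibre $\psi=1/c$. This fibre contains $q$ by (a).

*Uniqueness.* Let $\widetilde H_\zeta$, with divisors $\widetilde D_\zeta$, be another family satisfying (a)–(c). By (b), it agrees with ours on $\partial\Delta$. The class $[\widetilde D_\zeta-D_\zeta]$ is continuous in $\zeta$, lies in the finite group of $2$-torsion classes, and vanishes on $\partial\Delta$. So it vanishes everywhere.

Fix $\zeta$ with $\rho>0$, and write $\widetilde H_\zeta$ as $av=\widetilde P(Z)$. Then
$$av-\widetilde P=\varphi^2\,(v-P_\zeta) \tag{9}$$
for a meromorphic function $\varphi$ on $\Sigma$ with divisor $\widetilde D_\zeta-D_\zeta$. In particular, $\deg\varphi\le n-1$.

It is classical that such a function is invariant under the hyperelliptic involution $\tau$. Indeed, after composing with a Möbius transformation we may assume it is finite at every $r_j$. Then $\varphi-\varphi\circ\tau$ has at most $2n-2$ poles and at least $2n$ zeros, so it vanishes.

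Thus $\varphi\in\mathbb C(Z)$. Comparing the coefficients of $v$ and $1$ in (9) gives $\varphi^2=a$ and $\widetilde P=aP_\zeta$. So $\widetilde H_\zeta=H_\zeta$. Together with Step 2, this proves part 1.

### Step 6. The Einstein–Weyl structure and the absence of cusps

We use the following form of the Jones–Tod reduction ([7]; see also [3, §7]).

*Suppose that a circle acts isometrically on an anti-self-dual four-manifold, freely near a point $p$. The local orbits of the complexified action near $L_p$ form a smooth complex surface $S_p$. The twistor lines near $L_p$ project to smooth rational curves in $S_p$ with normal bundle $\mathcal O(2)$. These curves induce the Einstein–Weyl structure of the quotient near $[p]$.*

Let $L_p$ be general. The scalar action is free near $p$ by §2.2. We claim that $\Psi$ induces a local biholomorphism $S_p\to\mathcal T$.

Over $u\ne0,\infty$, the coordinates $(X,Y,Z;u)$ identify $\mathcal Z$ with $\{XY=f(Z)\}\times\mathbb C^*$. The first factor is smooth, $\Psi$ is the projection onto it, and the scalars act by multiplication on the second factor.

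At the point of $L_p$ over $u=0$ we have $z\ne0$. The same description holds there in the coordinates $(X_1,Y_1,Z_1;z)=(x/z^n,y/z^n,u/z;z)$, using the smooth chart $X_1Y_1=\prod_j(1-a_jZ_1)$ of $\mathcal T$. The point over $u=\infty$ is handled by $\sigma$. This proves the claim.

By Step 1, this local biholomorphism maps the Jones–Tod curves birationally onto our hyperplane sections. So these sections are immersed rational curves with normal bundle $\mathcal O(2)$, and they induce the same Einstein–Weyl structure.

Finally, on $L_\zeta$ we have
$$\operatorname{Im}\frac{X'(\pm1)}{X(\pm1)}=-\sum_{j=1}^{2n}\frac{\alpha_j\beta_j}{\alpha_j^2+\beta_j^2}=-\frac\rho2\sum_{j=1}^{2n}\frac1{|\zeta-a_j|}\ne0.$$
Hence $X-Y=X(u)-X(1/u)$ has simple zeros at $u=\pm1$. So does $\xi-\eta$, and (6) gives $R(\zeta)\ne0$ and $R(\bar\zeta)\ne0$. By (7), $q$ and $\bar q$ have multiplicity one in $H_\zeta\cdot\Sigma$, so neither occurs in $D_\zeta$. This proves part 4 and completes the proof. ∎

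## 4. The degenerate lines

The special images found in [4, §5] can now be read off from part 2 and Step 2.

Let $\lambda\in(a_k,a_{k+1})$ with $k\ne n$. The section $\mathcal T\cap H_\lambda$ contains the conic $Z=\lambda$ with multiplicity $|n-k|$, which is the order of the scalar stabilizer in §2.2. Its other components are the line pairs $Z=a_j$, taken for $j\le k$ if $k<n$ and for $j>k$ if $k>n$.

For $\lambda\in I$, equation (8) and $XY=FG$ give $\{X,Y\}=\{cF,\,c^{-1}G\}$. The section is therefore the union of two conjugate rational curves. These belong to Hitchin's two pencils associated with the central sphere [2].
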